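# Engineering steady-state entanglement near the cooperativity limit of two Λ atoms in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic scheme is presented for stabilizing a Bell state of two Λ-type atoms in a lossy cavity, together with a lower bound on the error of all classically driven stabilization schemes. The smallest earlier error known to us is about $1.02/C$, where $C=g^2/(\kappa\gamma)$. At large $C$ the new scheme has error $c/C$, with $c\le 9/10$ for every ratio $\kappa/\gamma$ and $c\to9/16$ for $\kappa\gg\gamma$. Conversely, fields of arbitrary strength and time dependence cannot stabilize a Bell state with an error asymptotically below $3/(8C)$. This bound holds even for the sum of the two largest error probabilities, and in that form the scheme attains it as $\kappa/\gamma\to\infty$. The $1/C$ scaling is therefore optimal for Λ atoms, and $9/16$ is the optimal prefactor for a Werner steady state.

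---

Entangled pairs are a basic resource of quantum information processing [1], and an optical cavity can supply them by linking atoms that do not otherwise interact. The quality of the link is measured by the cooperativity $C=g^2/(\kappa\gamma)$, where $g$ is the atom-cavity coupling and $\kappa$ and $\gamma$ are the cavity and atomic decay rates. Since $C$ is hard to raise, it matters how much fidelity a given $C$ allows.

Dissipation can be arranged so that an entangled state attracts every initial state [2,3]. Wang and Schirmer [4] used the fact that the singlet is dark to collective decay. Kastoryano *et al.* [5] showed that engineered decay of two Λ atoms gives an error proportional to $1/C$. Busch *et al.* [6] studied a related cooling scheme, and Reiter *et al.* [7] reached the error $3/(2C)$.

Quantum Zeno dynamics [8] protects the target in the best of these schemes. Li *et al.* [9] combined it with spontaneous emission and a detuned microwave field. They reported a Bell population of $98.15\%$ at $C=79$, an error of $1.46/C$. Alba *et al.* [10] recently used a second laser instead of the microwave field and found the error $4.1\,\Gamma'/\Gamma_{\rm 1D}$ in a waveguide. With $\Gamma'=\gamma$ and $\Gamma_{\rm 1D}=4g^2/\kappa$, this is about $1.02/C$. Qin *et al.* [11] enlarged $C$ itself with a parametric medium and a squeezed reservoir, retaining the prefactor $3/2$.

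General limits are known for the relaxation time of entangled dark states [12] and for entangling Rydberg atoms [13]. We know of no proof that stronger or time-dependent fields cannot beat $1/C$ in a cavity. Here we lower the prefactor by periodic control, a tool also used recently for remote entanglement [14], and then supply such a proof.

We take the atoms and cavity of Ref. [9]. Atoms $j=A,B$ have ground levels $|0\rangle,|1\rangle$ and an excited level $|2\rangle$. With $\sigma_j=|1\rangle_j\langle2|$ and $\Sigma=\sigma_A+\sigma_B$, the Hamiltonian and master equation are

$$H=g(a^\dagger\Sigma+a\Sigma^\dagger)+H_A(t)+H_B(t)+\delta(t)a^\dagger a+f(t)a^\dagger+f^*(t)a,\tag{1}$$

$$\dot\rho=-i[H,\rho]+\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big).\tag{2}$$

The Lindblad operators are $\sqrt\kappa\,a$ and $\sqrt{\gamma/2}\,|s\rangle_j\langle2|$ with $s=0,1$.

A *protocol* is any piecewise continuous choice of $\delta$, $f$ and the $3\times3$ matrices $H_A,H_B$. It is *stabilizing* if any two solutions with finite mean photon number, started at any common time, approach each other in trace norm. The figure of merit is $P=\langle\psi|\rho_{\rm at}|\psi\rangle$. Here $\rho_{\rm at}$ is the atomic state and $\psi$ is a maximally entangled state of the ground levels, which may depend on time.

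Our scheme targets the singlet $|S\rangle$. Define

$$|S\rangle,|T\rangle=\frac{|01\rangle\mp|10\rangle}{\sqrt2},\quad |S_0\rangle,|T_0\rangle=\frac{|20\rangle\mp|02\rangle}{\sqrt2},\quad |D\rangle,|T_1\rangle=\frac{|21\rangle\mp|12\rangle}{\sqrt2},$$

and write $|\varphi,n\rangle$ for the atomic state $\varphi$ with $n$ photons. The cavity couples $S_0\leftrightarrow|S,1\rangle$ and $T_0\leftrightarrow|T,1\rangle$ with strength $g$, and $T_1\leftrightarrow|11,1\rangle$ with strength $\sqrt2g$. The Zeno dark state $D$ is uncoupled. Any spontaneous emission leaves the emitting atom maximally mixed and uncorrelated, so it produces $S$ with probability $1/4$.

We set $\delta=f=0$ and switch the coupling with a common shift $\Delta(t)$ of the levels $|2\rangle$. The atoms are *resonant* for $\Delta=0$ and *detuned* for large $\Delta$. We take the weak-laser limit first, then the limit of large detuning and short control pulses, and finally $g\to\infty$ at fixed $\kappa,\gamma$. Finite controls come arbitrarily close to these limits. One round has four steps.

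(i) While the atoms are detuned, both $0\leftrightarrow2$ transitions are driven in phase by a smooth pulse of amplitude $\Delta\,\xi(t)$, ending at $t=0$. For an initial ground state $\varphi$, the excited-atom and one-photon amplitudes obey, to first order,

$$\dot{\mathsf e}=-\Big(i\Delta+\frac\gamma2\Big)\mathsf e-i\Delta\xi\sum_j|2\rangle_j\langle0|\varphi-ig\Sigma^\dagger\mathsf c,\qquad \dot{\mathsf c}=-\frac\kappa2\mathsf c-ig\Sigma\,\mathsf e .$$

For $\Delta\to\infty$ this gives $\mathsf e=-\xi\sum_j|2\rangle_j\langle0|\varphi$ and

$$\mathsf c(t)=i\zeta(t)J_+\varphi,\qquad \zeta(t)=g\int_{-\infty}^te^{-\kappa(t-t')/2}\xi(t')\,dt',\tag{3}$$

where $J_+=\sum_j|1\rangle_j\langle0|$.

Let $E=\gamma\int\xi^2dt$. The Cauchy–Schwarz inequality gives $\zeta(0)^2\le CE$. We approach equality by choosing $\xi$ close to the rising exponential $e^{\kappa t/2}$, the shape familiar from single-photon absorption [15]. At the end of the pulse, $|00\rangle$ has become $|T,1\rangle$ and $|T\rangle$ has become $|11,1\rangle$, each with probability $2CE$. Photons lost earlier leave the atoms in the triplet space. The singlet creates no photon and emits spontaneously with probability $E$.

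(ii) The atoms are made resonant for a time $n\pi/(2g)$. We choose odd integers with $m^2-2n^2=-1$, such as $(m,n)=(7,5)$ or $(41,29)$, so that $\sqrt2n$ is as close to an odd integer as desired. Both photons are then absorbed: $|T,1\rangle\to T_0$ and $|11,1\rangle\to T_1$. A $\pi$ phase shift of $|2\rangle_B$ turns these states into $S_0$ and $D$.

(iii) A resonant interval $\pi/(2g)$ converts $S_0$ into $|S,1\rangle$ and leaves $D$ unchanged. The atoms are then detuned for a time $t_w$, during which the photon can leak out and leave the singlet behind.

(iv) A collective microwave $\pi$ pulse converts $D$ into $S_0$. Another resonant interval $\pi/(2g)$ converts it into $|S,1\rangle$. The atoms are then detuned until all excitations have decayed.

Steps (ii)–(iv) leave $|S,0\rangle$ invariant, and decay during the resonant intervals vanishes as $g\to\infty$. The first branch ends in spontaneous emission only if its photon survives step (iii) and is reabsorbed, which has probability $e^{-\kappa t_w}$. The second does so only if $D$ decays in step (iii), which has probability $1-e^{-\gamma t_w}$. The mean probability of ending in $S$ therefore tends to

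$$\chi=1-\tfrac38\big(e^{-\kappa t_w}+1-e^{-\gamma t_w}\big).\tag{4}$$

One period consists of twelve rounds, conjugated by the twelve collective rotations of the tetrahedral group [16]. The rotation after each round also undoes its $\pi$ pulse.

Without the laser, the excitation number decays at a rate of at least $\min(\kappa,\gamma)$, and the laser is a bounded perturbation. The usual second-order elimination [17] therefore applies. One period acts on the ground states through the group average of the Lindblad generator of one round. In this average, the spontaneous emissions of step (i) replace either atom by a maximally mixed state at a positive rate. Hence the steady state is unique and attractive.

The steady state commutes with the group, which acts irreducibly on the triplet. It is thus a Werner state, with equal weights on the three triplet states, and the averaged light shifts commute with it. Per round, the singlet loses the fraction $3E/4$. The uniform triplet mixture returns $\frac43CE\chi$ through steps (ii)–(iv), and $E/4$ through spontaneous emission in step (i). Balancing these flows gives $1-P=9/(16C\chi+12)$ throughout the period. Optimizing $t_w$ yields

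$$C(1-P)\to c=\frac{9}{10+6\Lambda},\qquad \Lambda=\max_{t\ge0}\big(e^{-\gamma t}-e^{-\kappa t}\big).\tag{5}$$

For $\nu=\kappa/\gamma>1$ one has $\Lambda=(1-1/\nu)\nu^{-1/(\nu-1)}$, and otherwise $\Lambda=0$. Thus $c\le9/10$ for every cavity, and $c\to9/16$ as $\nu\to\infty$. The gain arises because one pulse pumps two triplet states and nearly every stored excitation ends in the singlet.

We now show that no protocol can do much better. Let $Q=1-|\psi\rangle\langle\psi|$, and let $p_1,p_2$ be the two largest eigenvalues of $Q\rho_{\rm at}Q$. We prove the following statement.

*Fix $\kappa,\gamma,M>0$ and $0<\epsilon<3/8$. For all sufficiently large $C$, no stabilizing protocol has a solution that satisfies*

$$1-P\le\frac MC,\qquad p_1+p_2\le\frac{3/8-\epsilon}{C}\tag{6}$$

*at all late times. The threshold on $C$ does not depend on the protocol.*

Since $p_1+p_2\le1-P$, every stabilizing protocol obeys

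$$\limsup_{t\to\infty}\,(1-P)\ge\frac{3/8-o(1)}{C}.\tag{7}$$

For a Werner state, $p_1+p_2=\frac23(1-P)$, so $3/8$ is replaced by $9/16$. By Eq. (5), neither this value nor the constant in Eq. (6) can be raised uniformly in $\kappa/\gamma$.

The proof constructs a function of $\rho$ that measures the ground-state errors and cannot decrease while Eq. (6) holds. Assume Eq. (6) and let $g\to\infty$. The constants in $O(\cdot)$ depend only on $\kappa,\gamma,M$.

First, the cavity must become nearly coherent. Put $\tilde a=a-\langle a\rangle$ and $\bar n=\langle\tilde a^\dagger\tilde a\rangle$. The reduced state of atom $j$ has a simple smallest eigenvalue $q_j=O(g^{-2})$, whose projector $\Pi_j$ lies within $O(1/g)$ of $|2\rangle\langle2|$. The classical fields do not contribute to $\dot{\bar n}$ or $\dot q_j$, and Eq. (2) gives

$$\frac d{dt}(\bar n+q_A+q_B)\le-\kappa\bar n+2g\,{\rm Im}\langle\tilde a^\dagger Z\rangle+O(g^{-2}),\qquad Z=\sum_j\big(\sigma_j-[\sigma_j,\Pi_j]\big).$$

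Here $\|Z\|=O(1/g)$, because $[\sigma_j,|2\rangle_j\langle2|]=\sigma_j$. Since $\langle\tilde a\rangle=0$, we may replace $Z$ by $Z'=Z-\langle\psi|Z|\psi\rangle$, which satisfies $Z'=QZ'+(1-Q)Z'Q$. Cauchy–Schwarz then gives $|\langle\tilde a^\dagger Z\rangle|\le4\|Z\|\sqrt{(1-P)(\bar n+1)}$.

The right side of the differential inequality is thus at most $-\kappa\bar n+O(1/g)\sqrt{\bar n+1}$. It follows that $\bar n=O(1/g)$ at late times, so $\rho$ has overlap $1-O(1/g)$ with $\psi$ times a coherent state. We call a state *admissible* if it has this property and obeys Eq. (6) with $M+1$ and $\epsilon/2$ in place of $M$ and $\epsilon$.

Second, we remove the arbitrary fields by a change of frame. For an admissible state, maximize $F=\langle S,0|U^\dagger\rho U|S,0\rangle$ over products $U$ of two single-atom unitaries and a cavity displacement. If $\rho$ is exactly $\psi$ times a coherent state, the maximizing state $U|S,0\rangle$ is unique and nondegenerate. By the implicit function theorem this persists for admissible states, and the maximizer is a differentiable, Lipschitz function of $\rho$.

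Let $\beta$ be the angle between its atomic part and $\psi$. Comparison with $\psi$ at the same displacement gives $\sqrt F\le\sqrt F\cos\beta+\sqrt{1-P}\sin\beta$. Hence $\beta=O(1/g)$.

We work in the frame $U(t)$. The two levels of each atom that carry $S$ form a qubit with spin operator $\mathbf J_j$, and we call the third level $\ell$. Set $\mathbf J=\mathbf J_A+\mathbf J_B$ and $\mathbf K=\mathbf J_A-\mathbf J_B$. Kets without a photon label have an empty cavity. The triplet basis $|k\rangle=K_k|S\rangle$, $k=1,2,3$, satisfies

$$K_l|k\rangle=\delta_{kl}|S\rangle,\qquad J_l|k\rangle=i\sum_{n}\varepsilon_{lkn}|n\rangle .$$

Collective rotations and phase changes of $\ell$ and $a$ preserve the state $|S\rangle$. We use them to remove the corresponding Hamiltonian terms. What remains is

$$H=g(a^\dagger\Sigma+a\Sigma^\dagger)+(fa^\dagger+V+{\rm H.c.})+\mathbf b\cdot\mathbf K,\qquad V=\sum_j|\ell\rangle_j\langle v_j|,\tag{8}$$

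with qubit vectors $v_j$, a real vector $\mathbf b$ and a new $f$.

Now $\sigma_j=|u_j\rangle\langle e_j|$, where $e_j\perp u_j$ are the rotated levels $2$ and $1$. Write $e_j=c_j\ell+\hat e_j$ with $c_j>0$, hats denoting qubit components, and put $\theta^2=\|\hat e_A\|^2+\|\hat e_B\|^2$. Orthogonality gives $\langle\ell|u_j\rangle=O(\theta)$. Let $N$ count photons plus atoms in $\ell$, and let $\mathcal E$ be the $N=1$ subspace without photons.

Decompose the state as

$$\rho=F|\Psi\rangle\langle\Psi|+\rho',\qquad|\Psi\rangle=\rho|S\rangle/F,$$

so that $\rho'\ge0$ and $\rho'|S\rangle=0$. Stationarity of $F$ means ${\rm Im}\langle S|G|\Psi\rangle=0$ for every generator $G$ of $U$. Therefore

$$|\Psi\rangle=|S\rangle+\sum_kr_k|k\rangle+\sum_kx_k|k,1\rangle+|\Psi_{N\ge2}\rangle,\qquad r_k\ \text{real}.\tag{9}$$

Define $R_{kl}=\langle k|\rho'|l\rangle$ and $y_k=\langle S,1|\rho'|k\rangle$. Let $A_t^2$, $A_e^2$ and $A_s^2$ be the weights of $\rho'$ on the states $|k,1\rangle$, on $\mathcal E$ and on $|S,1\rangle$, respectively. Admissibility and $\beta=O(1/g)$ imply

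$$\theta,\ |\mathbf r|,\ |\mathbf x|,\ A_t,\ A_e,\ \sqrt{{\rm Tr}R}=O(1/g),\qquad \|\Psi-S\|,\ \sqrt{{\rm Tr}\rho'}=O(g^{-1/2}).\tag{10}$$

Let $\tau$ be the sum of the two largest eigenvalues of $R$. Adding $O(1/g)$ multiples of $S$ to their eigenvectors makes these orthogonal to $\psi$, without changing their weights in $\rho'\le\rho$. Thus $\tau\le(p_1+p_2)[1+O(g^{-2})]$.

With $\eta=g^{-3/4}$, define

$$\Phi={\rm Tr}R+2\,{\rm Re}\,(\mathbf x^*\!\cdot\mathbf y)+\eta F(1+|\mathbf x|^2),\tag{11}$$

$$d^2=\theta^2+|\mathbf x|^2+A_t^2+A_e^2+\eta A_s^2 .$$

The function $\Phi$ does not depend on the leftover freedom in $U$. It is uniformly continuous on admissible states and is $o(1)$. Below we use Eq. (10), $A_s\le g^{3/8}d$, $d=O(g^{-7/8})$ and Cauchy–Schwarz for $\rho'$ without further comment.

Third, we show that Eq. (9) fixes the fields in Eq. (8). Put $\mathcal H=H-\frac i2\sum_LL^\dagger L$ and $\mathcal J(u,v)=\sum_L\langle u|L\rho L^\dagger|v\rangle$. For a vector $u$, let $|u'\rangle=|u\rangle-|S\rangle\langle\Psi|u\rangle$, so that $\rho|u'\rangle=\rho'|u\rangle$. Equation (2) gives exactly

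$$\frac d{dt}\langle u|\Psi\rangle=-i\langle u'|\mathcal H|\Psi\rangle+\frac{i\langle u|\rho'\mathcal H^\dagger|S\rangle+\mathcal J(u',S)}F,\tag{12}$$

$$\frac d{dt}\langle u|\rho'|v\rangle=-i\langle u'|\mathcal H\rho'|v\rangle+i\langle u|\rho'\mathcal H^\dagger|v'\rangle+\mathcal J(u',v').\tag{13}$$

The positive form $\mathcal J$ obeys

$$\mathcal J(S,S)=\kappa A_s^2+O(d^2),\qquad\sum_k\mathcal J(k',k')=\mathcal Q+O(g^{-1/2}d^2),\tag{14}$$

$$\mathcal Q=\kappa\big(|\mathbf x|^2+A_t^2\big)+\tfrac34\gamma\big(\tfrac12\theta^2+A_e^2\big).$$

The cavity terms are the weights of $|S,1\rangle$ and $|k,1\rangle-r_k|S,1\rangle$ in $\rho$. For the atomic terms, the partial trace of the triplet projector is $3/2$ times the identity. Up to a factor $1+O(1/g)$, atom $j$ therefore contributes $3\gamma/4$ times the probability of finding it in $e_j$, the other atom in its qubit and no photon. Summed over $j$, this probability receives $\theta^2/2$ from $\Psi$ and $A_e^2$ from $\rho'$.

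For a unit vector $m$ with $N=1$, we also have $\mathcal J(m',m')=O(1/g)$. This holds because $\langle S|L^\dagger|m'\rangle=O(1/g)$ and $1-F=O(1/g)$.

Write the traceless part of $|\hat u_j\rangle\langle\hat e_j|$ as $\mathbf z_j\cdot\mathbf J_j$, and set $\mathbf z_\pm=(\mathbf z_A\pm\mathbf z_B)/2$. The Hilbert–Schmidt norm gives $|\mathbf z_j|^2\le2\|\hat e_j\|^2$, so $|\mathbf z_\pm|\le\theta$. Define also

$$\hat\sigma_j=c_j|\hat u_j\rangle\langle\ell|,\quad\hat\Sigma=\hat\sigma_A+\hat\sigma_B,\quad h=f+g\langle S|\Sigma|S\rangle,\quad\omega=|h|+\|V\|+g\theta .$$

On an $N=0$ vector $\varphi$,

$$\mathcal H^\dagger\varphi=(\mathbf b\cdot\mathbf K+W)\varphi+\text{remainder},\qquad W=V+a^\dagger(h+g\,\mathbf z_+\!\cdot\mathbf J+g\,\mathbf z_-\!\cdot\mathbf K).\tag{15}$$

The remainder is $O(\theta^2)$ in $N=0$, $O(\theta)$ in $\mathcal E$ and $O(g\theta^2)$ in $N=2$. On an $N=1$ vector, the $N$-conserving part of $\mathcal H^\dagger$ is $g(a^\dagger\hat\Sigma+a\hat\Sigma^\dagger)+\mathbf b\cdot\mathbf K+O(1)$, and the rest is $O(\omega)$.

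Let $|x\rangle=\sum_kx_k|k\rangle$. For every unit vector $m$ with $N=1$, Eq. (12) becomes

$$\frac d{dt}\langle m|\Psi\rangle=-i\langle m|\big(W|S\rangle+g\hat\Sigma^\dagger|x\rangle\big)+O\big(g^{-1/2}(\omega+|\mathbf b|)+d\big).\tag{16}$$

By Eq. (9), the left side vanishes for $m\in\mathcal E$ and for $m=|S,1\rangle$. The imaginary part of Eq. (12) also vanishes for $u=|k\rangle$. There Eq. (15) gives

$$\langle k'|\mathcal H|\Psi\rangle=b_k+O(|\mathbf b|/g^2+\omega d+g^{1/2}d^2),$$

and the other two terms of Eq. (12) are within the same error. Hence $|\mathbf b|=O(\omega d+g^{1/2}d^2)$.

Since $S$ is maximally entangled, $V|S\rangle$ determines $V$. These conditions therefore give $\omega=O(gd)$, $|\mathbf b|=O(gd^2)$ and $h=O(g^{1/2}d)$. Using $|x\rangle=2\mathbf x\cdot\mathbf J_A|S\rangle=-2\mathbf x\cdot\mathbf J_B|S\rangle$, they also give

$$V=-2g\big(\hat\sigma_A^\dagger\,\mathbf x\cdot\mathbf J_A-\hat\sigma_B^\dagger\,\mathbf x\cdot\mathbf J_B\big)+O(g^{1/2}d).\tag{17}$$

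Fourth, we differentiate $\Phi$. Equation (16) with $m=|k,1\rangle$, and Eq. (13) with $u=|S,1\rangle$ and $v=|k\rangle$, yield

$$\dot{\mathbf x}=-ig\mathbf z_-+O(g^{1/2}d),\qquad\dot y_k=-ig\langle S|\hat\Sigma\rho'|k\rangle+O(g^{-1/2}d+g^{1/2}dA_s).$$

Because $|\mathbf y|=O(A_s/g)$ and $|\mathbf x|\le\min\{d,O(1/g)\}$,

$$\frac d{dt}2{\rm Re}(\mathbf x^*\!\cdot\mathbf y)=-2g\,{\rm Im}(\mathbf z_-^*\!\cdot\mathbf y)+2g\,{\rm Im}\sum_kx_k^*\langle S|\hat\Sigma\rho'|k\rangle+O(g^{-1/8}d^2).\tag{18}$$

Equations (13)–(15) give

$$\frac d{dt}{\rm Tr}R=2g\,{\rm Im}(\mathbf z_-^*\!\cdot\mathbf y)+2\,{\rm Im}\sum_k\langle k|(V+ga^\dagger\mathbf z_+\!\cdot\mathbf J)^\dagger\rho'|k\rangle+\mathcal Q+O(g^{-1/2}d^2).\tag{19}$$

In this error term, $h$ contributes $O(|h|A_t/g)$ and $\mathbf b$ contributes $O(|\mathbf b|/g^3)$, since $\rho'|S\rangle=0$. The part $-r_k|S\rangle$ of $|k'\rangle$ contributes $O(d^2/g)$, and the remainder in Eq. (15) contributes $O(g^{-1/2}d^2)$.

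Next, $\dot F=2F\,{\rm Im}\langle S|\mathcal H|\Psi\rangle+\mathcal J(S,S)$. Since $\mathbf b\cdot\mathbf r$ is real,

$$\dot F=2Fg\,{\rm Im}(\mathbf z_-^*\!\cdot\mathbf x)+\kappa A_s^2+O(g^{1/2}d^2).$$

Its first term cancels against $F\,d|\mathbf x|^2/dt$, leaving

$$\eta\frac d{dt}\big[F(1+|\mathbf x|^2)\big]=\kappa\eta A_s^2+O(g^{-1/4}d^2).\tag{20}$$

We add Eqs. (18)–(20). The $\mathbf z_-$ terms cancel. Using $x_k|S\rangle=\mathbf x\cdot\mathbf K|k\rangle$ and Eq. (17), we obtain

$$\dot\Phi=\mathcal Q+\kappa\eta A_s^2+2\,{\rm Im}\sum_k\langle k|(W_c+W_e)^\dagger\rho'|k\rangle+O(g^{-1/8}d^2),$$

$$W_c=ga^\dagger\,\mathbf z_+\!\cdot\mathbf J,\qquad W_e=-g(\hat\sigma_A^\dagger-\hat\sigma_B^\dagger)\,\mathbf x\cdot\mathbf J .$$

On the triplet, $\mathbf z\cdot\mathbf J$ acts as a cross product. It has rank at most two and norm at most $|\mathbf z|$. Also $\|\hat\sigma_A^\dagger-\hat\sigma_B^\dagger\|\le\sqrt2$ on the $N=0$ space. Hence

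$${\rm Tr}(W_c^\dagger W_cR)\le g^2\theta^2\tau,\qquad{\rm Tr}(W_e^\dagger W_eR)\le2g^2|\mathbf x|^2\tau .$$

By Cauchy–Schwarz, the interference term in $\dot\Phi$ has modulus at most

$$2g\sqrt\tau\,\big(\theta A_t+\sqrt2\,|\mathbf x|A_e\big)\le\sqrt{\frac{8C\tau}3}\Big[\Big(\kappa A_t^2+\frac{3\gamma\theta^2}8\Big)+\Big(\kappa|\mathbf x|^2+\frac{3\gamma A_e^2}4\Big)\Big].$$

The bracket equals $\mathcal Q$. Consequently

$$\dot\Phi\ge\Big(1-\sqrt{8C\tau/3}\Big)\mathcal Q+\kappa\eta A_s^2-O(g^{-1/8}d^2).\tag{21}$$

For admissible states and large $g$, we have $C\tau\le3/8-\epsilon/4$. The positive terms then exceed a fixed multiple of $d^2$, so $\dot\Phi\ge0$.

To finish the proof, note that $\Phi(\rho(t))$ is eventually nondecreasing and so has a limit $\Phi_\infty$. Put $p=\epsilon/(2C)$, and choose a late time $t_1$ with $\Phi_\infty-\Phi(\rho(t_1))<p/4$. Start a second solution from

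$$\tilde\rho(t_1)=(1-p)\rho(t_1)+p|k\rangle\langle k|,$$

where $|k\rangle$ is a triplet state of the frame at $t_1$.

The added term preserves the stationarity of $F$, so the frame and $\Psi$ are unchanged. Equation (11) gives $\Phi(\tilde\rho(t_1))=(1-p)\Phi(\rho(t_1))+p\ge\Phi(\rho(t_1))+p/2$. By linearity, $\tilde\rho(t)$ remains a mixture of $\rho(t)$ with another state of weight $p$, and is therefore admissible. Equation (21) now implies $\Phi(\tilde\rho(t))\ge\Phi_\infty+p/4$ at all later times. Since $\Phi$ is uniformly continuous, the two solutions cannot approach each other. The protocol is not stabilizing, which proves the statement.

The bound extends to arbitrary branching of the spontaneous emission. If the larger branching ratio is $b_{\max}$, the partial trace used in Eq. (14) gives a factor of at least $1-b_{\max}/2$ in place of $3/4$. The constant $3/8$ then becomes $(2-b_{\max})/4\ge1/4$. Equations (5) and (7) also apply to the squeezed-mode master equation of Ref. [11] with equal branching, because it has the form (2) with an enhanced $C$.

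Finally, we consider the experimental requirements. The three cavities discussed in Ref. [9] have $(\kappa,\gamma)/2\pi=(21.7,2.6)$, $(5,1)$ and $(4.1,2.6)$ MHz. For these ratios, Eq. (5) gives $c=0.645$, $0.681$ and $0.818$. These are limiting prefactors at large $C$, not predictions for the devices. At fixed finesse and mode waist, shortening a cavity raises $\kappa/\gamma$ without changing $C$.

The scheme needs more control than those of Refs. [9,10], including level shifts switched faster than $1/g$ and fast microwave pulses. Its weak drive also requires long ground-state coherence. We have not optimized the convergence time.

In summary, periodic classical control lowers the steady-state Bell error of two Λ atoms from about $1.02/C$ to at most $0.9/C$ at large $C$, and to $9/(16C)$ for $\kappa\gg\gamma$. No stabilizing protocol can asymptotically beat $3/(8C)$, whatever the strength or time dependence of its fields. For $\kappa/\gamma\to\infty$, the bounds match for Werner states and for the sum of the two largest error probabilities. For unrestricted errors in that limit, the optimal prefactor lies between $3/8$ and $9/16$, and its exact value remains open. The lower bound concerns holding the state at all late times. It does not cover one-time preparation, measurement, or additional levels.

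**References**

[1] R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).
[2] B. Kraus *et al.*, Phys. Rev. A **78**, 042307 (2008).
[3] F. Verstraete, M. M. Wolf, and J. I. Cirac, Nat. Phys. **5**, 633 (2009).
[4] X. Wang and S. G. Schirmer, arXiv:1005.2114.
[5] M. J. Kastoryano, F. Reiter, and A. S. Sørensen, Phys. Rev. Lett. **106**, 090502 (2011).
[6] J. Busch *et al.*, Phys. Rev. A **84**, 022316 (2011).
[7] F. Reiter, M. J. Kastoryano, and A. S. Sørensen, New J. Phys. **14**, 053022 (2012).
[8] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).
[9] D. X. Li, X. Q. Shao, J. H. Wu, and X. X. Yi, arXiv:1705.06471.
[10] J. Alba, J. T. Hansen, J.-B. S. Béguin, and A. S. Sørensen, arXiv:2603.05701.
[11] W. Qin *et al.*, Phys. Rev. Lett. **120**, 093601 (2018).
[12] A. Pocklington and A. A. Clerk, arXiv:2404.03625.
[13] G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.
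[14] M. Yao and A. A. Clerk, arXiv:2607.21360.
[15] M. Stobińska, G. Alber, and G. Leuchs, EPL **86**, 14007 (2009).
[16] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).
[17] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).
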